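\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Spontaneous Symmetry Breaking in the Split Potential Box: the Exact Diagram for Any Power, and a Continuous Transition in the Quintic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spontaneous symmetry breaking (SSB) is considered in an infinitely deep box split by a delta-functional barrier of strength $\varepsilon$, with the self-focusing nonlinearity $|\psi|^{q}\psi$. The model was previously treated for $q=2$, by means of approximations and numerical methods. Here it is analyzed rigorously, with no restriction on $\varepsilon$. The first part of the analysis applies to every $q>0$. It shows that there is exactly one nodeless stationary state on one side of a critical chemical potential and exactly three on the other, and gives the number of negative modes of each. For $q=2$ the critical norm is found in a closed parametric form, which reveals a divergent term missing from the known weak-barrier formula. The second part addresses the quintic model, $q=4$, the largest power at which ground states exist. A mapping onto a perturbed Kepler problem shows that the norm increases along the whole asymmetric branch. Hence the SSB is supercritical at every $\varepsilon$, and the ground state is stable and unique, up to the phase and reflection, at every norm below the collapse threshold. The critical norm decreases strictly from that threshold to zero as $\varepsilon$ grows from $0$ to $\infty$.
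\end{abstract}

\maketitle

\section{Introduction and an Overview of Earlier Results}

A self-attractive wave field held in a symmetric double-well potential (DWP) is shared equally by the two wells only while its norm $N$ is small. At larger $N$ the ground state (GS) favors one well. This spontaneous symmetry breaking (SSB) raises three questions: where the symmetric state loses stability, whether this is the only bifurcation of the nodeless states, and whether the GS changes continuously or by a jump.

A minimal setting for these questions was put forward by Malomed \cite{Malomed}. It is a box with impenetrable walls, cut in two by a barrier $\varepsilon\delta(x)$, and filled by a cubic medium with nonlinearity coefficient $g$. The estimates obtained in that work for the critical norm are
\begin{equation}
gN_{\rm cr}\approx \frac{8\pi^{2}}{3\varepsilon}\quad(\varepsilon\to\infty),\qquad gN_{\rm cr}\approx 2\ln\frac{16}{\varepsilon}\quad(\varepsilon\to0),
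\label{old}
\end{equation}
with a variational approximation in between. Shamriz, Dror and Malomed \cite{Shamriz} then found numerically that the bifurcation is supercritical. Ragan, Sakhel and Mullin \cite{Ragan} wrote the cubic states in terms of elliptic functions and solved the matching conditions numerically. For the related double square well, an exact condition for the cubic bifurcation point was given in Ref.~\cite{Zin}.

Rigorous results are known for other DWPs. Jackson and Weinstein \cite{JW} studied the cubic equation with two attractive delta wells by phase-plane methods. Adami and Noja \cite{AN} treated general powers for a $\delta'$ defect on the line, where all the states are pieces of free solitons. For general DWPs and the nonlinearity $|\psi|^{q}\psi$, the type of the bifurcation is known in the limit of weak tunneling, where it is supercritical for $q<3+\sqrt{13}$ \cite{FS,KKP}. Away from this limit, Kirr, Kevrekidis and Pelinovsky \cite{KKP} proved that a bifurcation occurs, and that it is a pitchfork under a transversality assumption. Its direction and the absence of further bifurcations were left to numerical computation.

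The present work removes these restrictions for the split box. The nodeless states are classified for all $q>0$ and all $\varepsilon>0$. For the quintic nonlinearity, the GS is then determined at every norm. The latter is a delicate case, because the norm of the free quintic soliton does not depend on its amplitude. The slope that decides stability is therefore produced entirely by the walls and the barrier.

\section{The SSB in the Split Box with a Power-Law Nonlinearity}

\subsection{Formulation of the model and of the results}

The model is
\begin{equation}
i\psi_{t}=-\tfrac12\psi_{xx}-g|\psi|^{q}\psi+\varepsilon\delta(x)\psi,\qquad \psi(\pm\tfrac12)=0,
\label{GPE}
\end{equation}
with $g,q,\varepsilon>0$. We fix $g=1/2$. For other $g$, all norms should be multiplied by $(2g)^{-2/q}$. The conserved norm and energy are
\[
N=\int|\psi|^{2}dx,\qquad H=\int\Big(\frac{|\psi_{x}|^{2}}{2}-\frac{|\psi|^{q+2}}{q+2}\Big)dx+\varepsilon|\psi(0)|^{2}.
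\]
A GS is a minimizer of $H$ in $H_{0}^{1}(-\frac12,\frac12)$ at fixed $N$. Stability means orbital stability in that space.

A \textit{nodeless state} is a solution $\psi=e^{i\omega t/2}\phi(x)$ with $\phi>0$ inside the box, so that its chemical potential is $-\omega/2$. It obeys
\begin{equation}
\phi_{xx}=\omega\phi-\phi^{q+1}\quad(x\neq0),\qquad \phi_{x}(+0)-\phi_{x}(-0)=2\varepsilon\phi(0).
\label{stat}
\end{equation}
Its \textit{index} is the number of negative eigenvalues of
\[
\mathcal{L}_{+}=-\partial_{x}^{2}+2\varepsilon\delta(x)+\omega-(q+1)\phi^{q},
\]
and it is \textit{nondegenerate} if $\mathcal{L}_{+}$ has no zero eigenvalue. The value of $\omega$ for the GS of the linear problem is denoted $\omega_{0}$.

\medskip\noindent\textbf{Theorem 1} (any $q>0$). \textit{For each $\varepsilon>0$ there is a value $\omega_{\rm cr}>\omega_{0}$ with the following properties.}

(a) \textit{There are no nodeless states at $\omega\le\omega_{0}$, and exactly one, which is symmetric, at $\omega_{0}<\omega\le\omega_{\rm cr}$. At $\omega>\omega_{\rm cr}$ there are exactly three: a symmetric state and a mirror pair of asymmetric ones. The latter form smooth branches, which merge with the symmetric branch as $\omega\downarrow\omega_{\rm cr}$.}

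(b) \textit{The asymmetric states, and the symmetric one at $\omega<\omega_{\rm cr}$, are nondegenerate and have index $1$. At $\omega>\omega_{\rm cr}$ the symmetric state has index $2$ and is linearly unstable.}

(c) \textit{As $\varepsilon$ grows from $0$ to $\infty$, $\omega_{\rm cr}$ decreases strictly from $+\infty$ to $-4\pi^{2}$.}

\medskip
The critical norm $N_{\rm cr}(\varepsilon)$ is defined as the norm of the symmetric state at $\omega=\omega_{\rm cr}$. For $q=2$ it is given explicitly by Eqs.~(\ref{root}) and (\ref{exact}) below.

\medskip\noindent\textbf{Theorem 2} ($0<q\le4$). \textit{The symmetric states have $dN/d\omega>0$ at $\omega_{0}<\omega\le\omega_{\rm cr}$, and they are stable at $\omega<\omega_{\rm cr}$. If $q<4$, there is $N_{c}\in(0,N_{\rm cr}]$ such that the GS is symmetric and unique, up to the phase, at $N<N_{c}$, while every GS is asymmetric at $N>N_{c}$.}

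\medskip\noindent\textbf{Theorem 3} ($q=4$). \textit{Let $N_{T}=\sqrt{3}\,\pi/2$ be the norm of the free quintic (Townes) soliton.}

(a) \textit{As $\varepsilon$ grows from $0$ to $\infty$, $N_{\rm cr}$ decreases strictly from $N_{T}$ to $0$.}

(b) \textit{For every $\varepsilon>0$, the asymmetric states have $dN/d\omega>0$ at all $\omega>\omega_{\rm cr}$, and their norms fill the interval $(N_{\rm cr},N_{T})$.}

(c) \textit{Up to the phase, there is exactly one GS at $0<N\le N_{\rm cr}$, which is symmetric. There are exactly two at $N_{\rm cr}<N<N_{T}$, which form the asymmetric pair, and none at $N\ge N_{T}$. Every GS is stable.}

\subsection{Reduction to a half of the box}

Let $r=\frac12-|x|$ be the distance from a wall, with the prime standing for $d/dr$. The barrier is at $r=L\equiv\frac12$. In either half of the box, a nodeless state is a solution of
\begin{equation}
v''=\omega v-v^{q+1},\qquad v(0)=0,\quad v'(0)=\sqrt{E}>0,
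\label{ivp}
\end{equation}
taken before its next zero. We call such a solution an \textit{orbit}, and define
\[
R=v^{2},\qquad y=v^{q},\qquad \theta=-v'/v .
\]
The first integral and the evolution equations are
\begin{gather}
R(\theta^{2}-\omega)+\frac{2}{q+2}Ry=E, \label{int}\\
\theta'=V\equiv\theta^{2}+y-\omega=\frac{E}{R}+\frac{q}{q+2}y>0,\qquad y'=-q\theta y. \label{flow}
\end{gather}
Thus $\theta$ increases from $-\infty$ to $+\infty$ between consecutive zeros of $v$.

At given $\theta$, $\omega$ and $E$, Eq.~(\ref{int}) has one positive root $R$, with $\partial R/\partial E=1/V>0$. Hence $V$ increases with $E$, and the distance $r=\int_{-\infty}^{\theta}d\theta/V$ has a negative derivative with respect to $E$. This distance tends to $0$ as $E\to\infty$. As $E\to0$, it tends to the value given by the linear equation $v''=\omega v$, which may be infinite.

It follows that orbits reach a given $r$ only if $\omega r^{2}>-\pi^{2}$, and then $E$ ranges over a bounded interval. The orbits are labeled smoothly and monotonically by their value of $\theta$ at that $r$, with
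\[
\theta_{0}<\theta<\infty,\qquad \theta_{0}=-\sqrt{\omega}\coth(\sqrt{\omega}\,r).
\]
Here $\theta_{0}$ is continued analytically to $\omega\le0$. We may therefore write
\[
y=Y(\theta,\omega,r).
\]
Since $\theta_{0}^{2}>\omega$, Eq.~(\ref{int}) shows that $Y\to0$ both as $\theta\to\theta_{0}$ and as $\theta\to\infty$.

The matching conditions in Eq.~(\ref{stat}) for the two halves now read, at $r=L$,
\begin{equation}
Y(\theta_{1})=Y(\theta_{2}),\qquad \theta_{1}+\theta_{2}=2\varepsilon .
\label{match}
\end{equation}
The function $\theta_{0}(\omega)$ is decreasing and equals $\varepsilon$ at $\omega=\omega_{0}$. So there are no solutions at $\omega\le\omega_{0}$. At each $\omega>\omega_{0}$ there is exactly one symmetric solution, $\theta_{1}=\theta_{2}=\varepsilon$. The asymmetric solutions are determined by the shape of $Y(\theta)$.

\subsection{The shape of the matching function}

Define
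\[
z=2E\,\frac{\partial\ln v}{\partial E},\qquad n=-z'=2E\,\frac{\partial\theta}{\partial E}>0,
\]
the derivatives being taken at fixed $r$ and $\omega$. Then $z(0)=1$, $z$ decreases strictly, and $(Rz')'=-qyRz$. Differentiation of Eq.~(\ref{int}) with respect to $E$ gives the first of the two relations
\begin{equation}
\theta Rn=E(1-z)-\frac{q}{q+2}\,yRz,\qquad n'=\frac{2E(1-z)}{R}+\frac{q^{2}}{q+2}\,yz .
\label{zn}
\end{equation}
The second follows from it and $n'=2\theta n+qyz$.

We will use the derivatives
\[
P=Y_{\theta}=\frac{qyz}{n},\qquad X=-Y_{\theta\theta},\qquad A=Y_{\omega},\qquad B=Y_{\theta\omega}.
\]
As $P$ has the sign of $z$, an orbit with $P\ge0$ at some point has $P>0$ at all smaller $r$. Equation (\ref{zn}) also gives
\begin{equation}
G\equiv P+(q+2)\theta=\frac{(q+2)E(1-z)}{Rn}>0 .
\label{G}
\end{equation}

By Eq.~(\ref{flow}), $Y_{r}+(\theta^{2}+Y-\omega)Y_{\theta}=-q\theta Y$. Differentiating this equation, one finds that, along each orbit,
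\begin{align}
P'&=-[(q+2)\theta+P]P-qy, \label{P}\\
X'&=-[(q+4)\theta+3P]X+2(q+1)P, \label{X}\\
A'&=-[q\theta+P]A+P, \label{A}\\
B'&=-[(q+2)\theta+2P]B+X(A-1)-qA. \label{B}
\end{align}
The combinations $\tilde X=q+2-X$ and $\tilde A=\frac12(q+2)-A$ then obey
\begin{equation}
\tilde X'=-[(q+4)\theta+3P]\tilde X+(q+4)G,\qquad \tilde A'=-[q\theta+P]\tilde A+\frac{q}{2}G .
\label{tilde}
\end{equation}

Near the wall, $v/(\sqrt{E}\,r)$ is an analytic function of $\omega r^{2}$ and $E^{q/2}r^{q+2}$, equal to
\[
1+\frac{\omega r^{2}}{6}-\frac{E^{q/2}r^{q+2}}{(q+2)(q+3)}+\dots
\]
Consequently, $r^{2}Y$ is an analytic function of $(r\theta,\omega r^{2})$ near $(-1,0)$, with linear part $(q+3)(1+r\theta+\omega r^{2}/3)$. As $r\to0$ along an orbit, $r\theta\to-1$ and $rP\to q+3$, while $X$, $A$ and $B$ stay bounded.

Each of Eqs.~(\ref{X})--(\ref{tilde}) thus has the form $f'=-cf+h$, with $f$ bounded at the wall and $rc$ tending to a positive limit. For such an equation,
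\begin{equation}
f(r)=\int_{0}^{r}h(s)\exp\Big(-\int_{s}^{r}c\Big)ds ,
\label{sign}
\end{equation}
so $f$ inherits the sign of $h$. Equations (\ref{G}) and (\ref{tilde}) give $\tilde X>0$ and $\tilde A>0$ everywhere. Where $P\ge0$, Eqs.~(\ref{X}) and (\ref{A}) give $X>0$ and $A>0$.

The source $X(A-1)-qA$ in Eq.~(\ref{B}) is linear in $X$. It equals $-qA<0$ at $X=0$ and $-2\tilde A<0$ at $X=q+2$, so it is negative in between. In summary,
\begin{equation}
\frac{\partial G}{\partial\theta}=\tilde X>0\ \text{ everywhere};\qquad X>0,\ \ B<0\ \text{ where }P\ge0 .
\label{signs}
\end{equation}

From now on $Y$ is taken at $r=L$, with $\omega>-4\pi^{2}$. By Eq.~(\ref{signs}), every critical point of $Y(\theta)$ is a nondegenerate maximum. Since $Y$ vanishes at both ends, there is exactly one critical point, $\theta=\varepsilon_{*}(\omega)$. It is positive by Eq.~(\ref{G}), and
\begin{equation}
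d\varepsilon_{*}/d\omega=B/X<0 .
\label{mono}
\end{equation}

The remaining fact needed is that $Y$ rises more steeply than it falls. If $\theta_{1}<\theta_{2}$ and $Y(\theta_{1})=Y(\theta_{2})$, then
\begin{equation}
P_{1}>-P_{2}>0 ,\qquad P_{j}\equiv Y_{\theta}(\theta_{j}).
\label{skew}
\end{equation}

To prove this, follow the two orbits over $0<r\le L$. They have $E_{1}<E_{2}$, so $\Delta\equiv\theta_{2}-\theta_{1}>0$. The ratio $v_{2}/v_{1}$ then decreases to its final value $1$. Hence the slope of the chord,
\[
\kappa=(y_{2}-y_{1})/\Delta ,
\]
is positive at $r<L$ and vanishes at $r=L$. Equations (\ref{flow}) give $\Delta'=(\theta_{1}+\theta_{2}+\kappa)\Delta$ and
\[
\kappa'+(\theta_{1}+\theta_{2}+\kappa)\kappa=-q(\theta_{2}\kappa+y_{1})=-q(\theta_{1}\kappa+y_{2}).
\]
Combining this with Eq.~(\ref{P}), we find that $p_{1}=P_{1}-\kappa$ and $p_{2}=\kappa-P_{2}$ satisfy equations with one and the same source:
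\begin{equation}
p_{j}'=-(G_{j}+\kappa)\,p_{j}+(q+1)\kappa\Delta,\qquad j=1,2 .
\label{pj}
\end{equation}
Both $p_{j}$ are bounded at the wall, because $X$ is, and $r(G_{j}+\kappa)\to q+4$. So Eq.~(\ref{sign}) applies. The source is positive, and $G_{2}>G_{1}$ by Eq.~(\ref{signs}). Therefore $p_{1}>p_{2}>0$, which at $r=L$ is Eq.~(\ref{skew}).

\subsection{The bifurcation diagram for an arbitrary power}

We can now prove Theorem 1.

\textit{The threshold.} As $\omega\downarrow-4\pi^{2}$, one has $\varepsilon_{*}>\theta_{0}\to+\infty$. To treat $\omega\to\infty$, take the orbit with $\theta(L)=\varepsilon_{*}$, for which $z(L)=0$. By Eq.~(\ref{zn}), $n$ increases on $(0,L)$. Its integral is $1$, so $n(L)\ge2$ and, at $r=L$,
\[
\varepsilon_{*}=\frac{E}{Rn}\le\frac{E}{2R}.
\]
Since $\varepsilon_{*}$ is bounded for $\omega\ge0$, Eq.~(\ref{int}) gives $R(L)\ge{\rm const}\cdot\omega^{2/q}$ at large $\omega$.

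By scaling, the distance between zeros of $v$ is $\omega^{-1/2}T(\hat E)$, with $\hat E=E\omega^{-1-2/q}$. The function $T$ is decreasing and, as usual for orbits passing near a saddle, $T=O(\ln(1/\hat E))$ as $\hat E\to0$. That distance must exceed $L$, so $\hat E$ is exponentially small in $\sqrt{\omega}$. Hence $\varepsilon_{*}=O(\omega\hat E)\to0$.

Together with Eq.~(\ref{mono}), this shows that $\varepsilon_{*}$ maps $(-4\pi^{2},\infty)$ monotonically onto $(0,\infty)$. Define $\omega_{\rm cr}$ by
\begin{equation}
\varepsilon_{*}(\omega_{\rm cr})=\varepsilon .
\label{crit}
\end{equation}
This proves (c). Also $\omega_{\rm cr}>\omega_{0}$, because $\varepsilon_{*}>\theta_{0}$.

\textit{The count.} Each level $y$ between $0$ and $\max Y$ is attained at two points, $\theta_{1}<\varepsilon_{*}<\theta_{2}$. By Eq.~(\ref{skew}),
\[
\frac{d(\theta_{1}+\theta_{2})}{dy}=\frac{1}{P_{1}}+\frac{1}{P_{2}}<0 .
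\]
As $y$ grows from $0$ to $\max Y$, the sum $\theta_{1}+\theta_{2}$ therefore decreases from $+\infty$ to $2\varepsilon_{*}$. So Eq.~(\ref{match}) has exactly one solution with $\theta_{1}<\theta_{2}$ if $\varepsilon>\varepsilon_{*}(\omega)$, i.e., if $\omega>\omega_{\rm cr}$, and none otherwise.

This solution is smooth in $\omega$ by the implicit function theorem, since $P_{1}+P_{2}\neq0$. As $\omega\downarrow\omega_{\rm cr}$, $\theta_{1}$ and $\theta_{2}$ stay bounded. Any limit point solves Eq.~(\ref{match}) at $\omega_{\rm cr}$, and so equals $(\varepsilon,\varepsilon)$. This proves (a).

\textit{The index.} In half $j$, the function $h_{j}=v_{j}z_{j}$ solves $\mathcal{L}_{+}h=0$ and vanishes at the wall. Suppose that $P_{1}P_{2}\ne0$. Since $z_{j}$ is monotone, Sturm's theorem shows that the Dirichlet problem in that half is nondegenerate, with index $0$ if $P_{j}>0$ and index $1$ if $P_{j}<0$.

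With respect to the quadratic form of $\mathcal{L}_{+}$, the space $H_{0}^{1}$ is the orthogonal sum of these two Dirichlet spaces and the span of one function, equal to $h_{j}/h_{j}(L)$ in half $j$. On this function the form equals
\[
2\varepsilon+\sum_{j}\frac{h_{j}'(L)}{h_{j}(L)}=-qy\Big(\frac{1}{P_{1}}+\frac{1}{P_{2}}\Big)\neq0 .
\]
Adding the three contributions gives the index:
\begin{itemize}
\item $0+0+1$ for the symmetric state at $\omega<\omega_{\rm cr}$, where $P_{1}=P_{2}>0$;
\item $1+1+0$ for the symmetric state at $\omega>\omega_{\rm cr}$, where $P_{1}=P_{2}<0$;
\item $0+1+0$ for the asymmetric states, by Eq.~(\ref{skew}).
\end{itemize}

In the second case $\mathcal{L}_{+}$ has a negative direction among odd functions. The operator $\mathcal{L}_{-}=\mathcal{L}_{+}+q\phi^{q}$ is positive definite on odd functions, because its lowest mode is the even zero mode $\phi$. The minimum of $\langle\mathcal{L}_{+}f,f\rangle/\langle\mathcal{L}_{-}^{-1}f,f\rangle$ over odd $f$ is then a negative eigenvalue of $\mathcal{L}_{-}\mathcal{L}_{+}$. It gives an exponentially growing mode of the linearized equation (\ref{GPE}). This proves (b).

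\subsection{The exact critical norm in the cubic model}

For $q=2$ the orbit is
\[
v=\sqrt{2}\,kk'\beta\,\frac{{\rm sn}\,u}{{\rm dn}\,u},\qquad u=\beta r,\quad \omega=(2k^{2}-1)\beta^{2},\quad E=2k^{2}k'^{2}\beta^{4},
\]
where $k\in(0,1)$ is the modulus and $k'^{2}=1-k^{2}$, cf.\ Ref.~\cite{Ragan}. Let $\mathcal{E}(u)=\int_{0}^{u}{\rm dn}^{2}$. Direct substitution shows that the regular solution of $(Rz')'=-2R^{2}z$ with $z(0)=1$ is
\[
z=k'^{2}+\frac{{\rm cn}\,u}{{\rm sn}\,u\,{\rm dn}\,u}\big[(2k^{2}-1)\mathcal{E}(u)+k'^{2}u\big].
\]
The condition $z(L)=0$ for the bifurcation becomes
\begin{equation}
{\rm cn}\,u\,\big[(2k^{2}-1)\mathcal{E}(u)+k'^{2}u\big]+k'^{2}\,{\rm sn}\,u\,{\rm dn}\,u=0 .
\label{root}
\end{equation}
It has exactly one root between $K(k)$ and $2K(k)$. Indeed, $z$ is monotone, equals $k'^{2}$ at $u=K$, and tends to $-\infty$ as $u\to2K$. In terms of this root, with $\beta=2u$ and arbitrary $g$ restored,
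\begin{equation}
\varepsilon=-\frac{2u\,{\rm cn}\,u}{{\rm sn}\,u\,{\rm dn}\,u},\qquad gN_{\rm cr}=4u\Big[\mathcal{E}(u)-k'^{2}u-k^{2}\,\frac{{\rm sn}\,u\,{\rm cn}\,u}{{\rm dn}\,u}\Big].
\label{exact}
\end{equation}
By Theorem 1, each $\varepsilon>0$ corresponds to exactly one $k$.

As $k\to0$, one has $u\to\pi$, and the bracket in Eq.~(\ref{root}) is asymptotic to $3\pi k^{2}/2$. Then $\varepsilon\sim4/(3k^{2})$ and $gN_{\rm cr}\sim2\pi^{2}k^{2}$, which confirms the first estimate in Eq.~(\ref{old}).

As $k\to1$, Eq.~(\ref{root}) gives $u-K=O(k'^{2})$, and its bracket tends to $1$. Then $\varepsilon\sim2uk'^{2}\sim32ue^{-2u}$ and $gN_{\rm cr}=4u+o(1)$, whence
\begin{equation}
gN_{\rm cr}=2\ln\frac{16}{\varepsilon}+2\ln\ln\frac{16}{\varepsilon}+o(1),\qquad\varepsilon\to0 .
\label{small}
\end{equation}
This agrees with the implicit condition $8gNe^{-gN/2}=\varepsilon$ derived in Ref.~\cite{Malomed} from the soliton approximation. The explicit estimate in Eq.~(\ref{old}), however, lacks the second term of Eq.~(\ref{small}), which diverges.

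\subsection{The symmetric branch and the GS at $q\le4$}

To control the norm, we use the accumulated norm $m=\int_{0}^{r}R\,dr$ as the coordinate, as is done with the mass in one-dimensional gas dynamics. Equations (\ref{flow}) become
\begin{equation}
R_{m}=-2\theta,\qquad R_{mm}=-\frac{2E}{R^{2}}-\frac{2q}{q+2}R^{q/2-1}.
\label{Rm}
\end{equation}
Consider a smooth family of orbits parametrized by $\omega$. Let the overdot denote $\partial/\partial\omega$ \textit{at fixed} $m$, and put $\eta=\dot R/R$. Differentiating Eq.~(\ref{Rm}) and returning to the variable $r$, we get
\begin{equation}
(R\eta')'=\Big[6E+\frac{q(4-q)}{q+2}\,yR\Big]\eta-2\dot E .
\label{eta}
\end{equation}
Three simple facts will be used.

(i) The displacement at fixed $m$ is $\dot r=-R^{-1}\int_{0}^{r}\partial_{\omega}R\,dr=O(r)$, where $\partial_{\omega}$ is taken at fixed $r$. The expansion near the wall then shows that $\eta$ and $\eta'$ are bounded there.

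(ii) From $dr=dm/R$ one has $\dot r=-\int_{0}^{r}\eta\,dr$. If $dN/d\omega=0$, the endpoint value of $m$ is fixed to first order, and so $\int_{0}^{L}\eta\,dr=0$.

(iii) The case $\eta\equiv0$ is impossible. It would give $\dot r=0$ and $\partial_{\omega}v\equiv0$, contradicting the $\omega$-derivative of Eq.~(\ref{ivp}).

\textit{Proof of Theorem 2.} Suppose that $dN/d\omega=0$ on the symmetric branch at some $\omega\le\omega_{\rm cr}$. Differentiating the boundary condition $R_{m}=-2\varepsilon$ gives $\eta'(L)=2\varepsilon\eta(L)$. Multiply Eq.~(\ref{eta}) by $\eta$, integrate, and use (ii) and $q\le4$:
\begin{equation}
\int_{0}^{L}(R\eta'^{2}+6E\eta^{2})\,dr\le2\varepsilon R(L)\eta(L)^{2}.
\label{ineq}
\end{equation}

Here $z\ge0$ on $[0,L]$. For $f=2E(1-z)/n$, Eq.~(\ref{zn}) therefore gives $f'\le2E-f^{2}/R$ and $f(L)\ge2\varepsilon R(L)$. Also $f(0)=0$. It follows that
\[
(f\eta^{2})'\le2E\eta^{2}+2f\eta\eta'-\frac{f^{2}\eta^{2}}{R}\le2E\eta^{2}+R\eta'^{2}.
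\]
Integrating and comparing with Eq.~(\ref{ineq}), we get $\eta\equiv0$, contrary to (iii). Thus $dN/d\omega\neq0$. Since $N\to0$ as $\omega\downarrow\omega_{0}$, the slope is positive.

A nodeless state that is nondegenerate, has index $1$, and satisfies $dN/d\omega>0$ is stable \cite{GSS}. This gives the stability claim.

GSs exist at all $N$ if $q<4$, and at $N<N_{T}$ if $q=4$. This follows from the compactness of $H_{0}^{1}\subset L^{\infty}$ and the Gagliardo--Nirenberg inequality. For $q=4$ its sharp form \cite{Weinstein} is
\[
\int|\psi|^{6}dx\le3(N/N_{T})^{2}\int|\psi_{x}|^{2}dx .
\]
Replacing a minimizer by its modulus shows that it is a nodeless state times a constant phase. Its index is at most $1$, since it is a minimum under one constraint. By Theorem 1,
\begin{equation}
\text{a GS is either symmetric with }\omega\le\omega_{\rm cr},\text{ or asymmetric with }\omega>\omega_{\rm cr}.
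\label{alt}
\end{equation}

The frequency of the GS increases strictly with $N$, by a standard argument, cf.\ Ref.~\cite{DST}. For each $f$ of unit norm, $H(\sqrt{N}f)$ is strictly concave in $N$. If $\sqrt{N}f$ is a GS, this function touches the minimal energy from above at $N$, with slope $-\omega/2$. Comparing two such functions gives the monotonicity.

As $N\to0$, a GS has $\int\phi_{x}^{2}dx=O(N)$. Multiplying Eq.~(\ref{stat}) by $\phi$ and integrating then gives $\omega\le\omega_{0}+O(N^{q/2})$, so the GS is symmetric. Theorem 2 now follows from Eq.~(\ref{alt}), with $N_{c}$ the supremum of the norms of symmetric GSs.

\subsection{The quintic model: the critical norm}

From now on $q=4$. We first prove Theorem 3(a). By Eq.~(\ref{Rm}) and the equation for $z$, the function $s=Rz$ obeys
\begin{equation}
s_{mm}=-\frac{16}{3}s-\frac{2E}{R^{3}}s .
\label{s}
\end{equation}
At the bifurcation, $s$ is positive on $0<m<N_{\rm cr}/2$ and vanishes at both ends. Multiply Eq.~(\ref{s}) by $\sin(2\pi m/N_{\rm cr})$ and integrate. The boundary terms vanish, as $s=O(m^{2/3})$ and $s_{m}=O(m^{-1/3})$ at the wall. The result is $(2\pi/N_{\rm cr})^{2}>16/3$, i.e., $N_{\rm cr}<N_{T}$.

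Now move along the curve of bifurcation points, using $\omega$ as the parameter, and suppose that $dN_{\rm cr}/d\omega=0$. Then $\dot s=0$ at the barrier, so $b=\dot s/s$ is regular at both ends. Differentiating Eq.~(\ref{s}), we get
\[
(Rz^{2}b')'=6Ez^{2}\tilde\eta,\qquad\tilde\eta\equiv\eta-\frac{\dot E}{3E},
\]
and hence $\int_{0}^{L}z^{2}\tilde\eta\,dr=0$. So $\tilde\eta$ has a zero inside $(0,L)$. But Eq.~(\ref{eta}) reads $(R\tilde\eta')'=6E\tilde\eta$, which gives
\[
R\tilde\eta\tilde\eta'=\int_{0}^{r}(R\tilde\eta'^{2}+6E\tilde\eta^{2})\,dr .
\]
A zero is thus possible only if $\tilde\eta\equiv0$. Then $\eta$ is constant, and (ii) forces $\eta\equiv0$, contrary to (iii). Therefore $N_{\rm cr}$ is strictly monotone in $\omega_{\rm cr}$, and hence in $\varepsilon$.

It remains to find the limits. As $\varepsilon\to\infty$, one has $\omega_{\rm cr}\to-4\pi^{2}$. The distance between zeros of $v$ can then exceed $L$ only if $E\to0$, so $N_{\rm cr}\to0$.

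As $\varepsilon\to0$, one has $\omega_{\rm cr}\to\infty$ and $\hat E\to0$. Put $\theta=\sqrt{\omega}\,\vartheta$ in $N_{\rm cr}=2\int_{-\infty}^{\varepsilon}(R/V)\,d\theta$. On $-1<\vartheta<0$, Eqs.~(\ref{int}) and (\ref{flow}) give $R/\sqrt{\omega}\to\sqrt{3(1-\vartheta^{2})}$ and $V/\omega\to2(1-\vartheta^{2})$. By Fatou's lemma,
\[
\liminf N_{\rm cr}\ge\sqrt{3}\int_{-1}^{0}\frac{d\vartheta}{\sqrt{1-\vartheta^{2}}}=N_{T}.
\]
Since $N_{\rm cr}<N_{T}$, the limit is $N_{T}$. This proves Theorem 3(a).

\subsection{The quintic model: the asymmetric branch}

\textit{Mapping onto a Kepler problem.} Let $v_{1},v_{2}$ be the two halves of an asymmetric state, with $E_{1}<E_{2}$. Define
\[
\rho=R_{1}+R_{2},\quad\sigma=R_{2}-R_{1},\quad\tau=2v_{1}v_{2},\quad\lambda=E_{1}+E_{2},
\]
so that $\rho^{2}=\sigma^{2}+\tau^{2}$. The coordinate is now the norm accumulated in both halves, $m=\int_{0}^{r}\rho\,dr\in[0,N]$.

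With $W=v_{2}+iv_{1}$ one has $W^{2}=\sigma+i\tau$ and $dm=|W|^{2}dr$. This is Levi-Civita's transformation of celestial mechanics \cite{LC}. It gives
\[
(W^{2})_{mm}=\frac{2WW''}{\rho^{2}}-\frac{2|W'|^{2}W^{2}}{\rho^{3}} .
\]
Insert $W''=\omega W-v_{2}^{5}-iv_{1}^{5}$ and $|W'|^{2}=\lambda+\omega\rho-(R_{1}^{3}+R_{2}^{3})/3$, and use
\[
R_{1}^{3}+R_{2}^{3}=\tfrac14\rho(\rho^{2}+3\sigma^{2}),\quad R_{2}^{3}-R_{1}^{3}=\tfrac14\sigma(3\rho^{2}+\sigma^{2}),\quad R_{1}^{2}+R_{2}^{2}=\tfrac12(\rho^{2}+\sigma^{2}).
\]
The frequency $\omega$ drops out, and the quintic terms turn into linear forces:
\begin{equation}
\tau_{mm}=-\frac13\tau-\frac{2\lambda}{\rho^{3}}\tau,\qquad\sigma_{mm}=-\frac43\sigma-\frac{2\lambda}{\rho^{3}}\sigma .
\label{Kepler}
\end{equation}
The matching conditions (\ref{match}) become
\begin{equation}
\sigma=0,\qquad\tau_{m}=-2\varepsilon\qquad\text{at }m=N .
\label{bcK}
\end{equation}
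As shown in the proof of Eq.~(\ref{skew}), $\sigma>0$ on $(0,N)$. Multiplying the second of Eqs.~(\ref{Kepler}) by $\sin(\pi m/N)$ and integrating, we get $N<N_{T}$ on the whole branch.

\textit{Monotone quantities.} Put
\[
\zeta=\sigma/\rho,\qquad C=1-\zeta^{2}=\tau^{2}/\rho^{2},\qquad\Delta=\theta_{2}-\theta_{1}>0 .
\]
Then $\zeta'=-C\Delta$. So $\zeta$ decreases from $\zeta_{0}=(E_{2}-E_{1})/\lambda<1$ at the wall to $0$ at the barrier. Further, $\Delta(0)=0$, and Eq.~(\ref{flow}) gives
\begin{equation}
\Delta'=\frac{E_{2}}{R_{2}}-\frac{E_{1}}{R_{1}}+\frac23\rho\sigma=\frac{2\lambda(\zeta_{0}-\zeta)}{\rho C}+\frac23\rho\sigma\ \ge\ \frac{2\lambda(\zeta_{0}-\zeta)}{\rho C}>0 .
\label{Delta}
\end{equation}
At the barrier one also has $\Delta'=\theta_{2}^{2}-\theta_{1}^{2}=2\varepsilon\Delta$. Comparison with Eq.~(\ref{Delta}) yields
\begin{equation}
\varepsilon\rho(L)\Delta(L)=\lambda\zeta_{0}.
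\label{force}
\end{equation}

\textit{An identity at a turning point.} Suppose that $dN/d\omega=0$ at some point of the branch. With the overdot again taken at fixed $m$, define
\[
a=\dot\tau/\tau,\qquad b=\dot\sigma/\sigma,\qquad\eta=\dot\rho/\rho=Ca+\zeta^{2}b .
\]
As in (i) and (ii), $a$, $b$ and their derivatives are bounded at the wall, and $\int_{0}^{L}\eta\,dr=0$.

By Eq.~(\ref{bcK}), $\dot\sigma=\dot\tau_{m}=0$ at the barrier. There $\sigma$ has a simple zero, so $b$ is regular, and $a'(L)=2\varepsilon a(L)$. Differentiation of Eqs.~(\ref{Kepler}) gives
\[
(\rho Ca')'=C(6\lambda\eta-2\dot\lambda),\qquad(\rho\zeta^{2}b')'=\zeta^{2}(6\lambda\eta-2\dot\lambda).
\]
Multiply these equations by $a$ and $b$, respectively, add them, and integrate. The term with $\dot\lambda$ vanishes, and Eq.~(\ref{force}) leads to
\begin{equation}
Q\equiv\int_{0}^{L}\big(\rho Ca'^{2}+\rho\zeta^{2}b'^{2}+6\lambda\eta^{2}\big)dr=2\varepsilon\rho(L)a(L)^{2}=\frac{2\lambda\zeta_{0}}{\Delta(L)}\,a(L)^{2}.
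\label{Q}
\end{equation}

\textit{The identity cannot hold.} Let $w=\zeta/\zeta_{0}$, which decreases from $1$ to $0$, and introduce
\[
J=(1-w)(1-2w),\qquad I=-\zeta_{0}^{2}w^{3}(1-w).
\]
These functions satisfy $I'=\zeta^{2}J'$. Both vanish at the wall, while $J=1$ and $I=0$ at the barrier. Integrating the derivative of $(J-I)a+Ib$, we obtain
\[
a(L)=\int_{0}^{L}\big[(J-I)a'+Ib'+J'\eta\big]dr .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}
a(L)^{2}\le QD,\qquad D=\int_{0}^{L}\Big[\frac{(J-I)^{2}}{\rho C}+\frac{I^{2}}{\rho\zeta^{2}}+\frac{J'^{2}}{6\lambda}\Big]dr .
\label{CS}
\end{equation}

In the first two terms of $D$, we use
\[
(J-I)^{2}+\frac{CI^{2}}{\zeta^{2}}=(1-w)^{2}\big[(1-2w)^{2}+\zeta_{0}^{2}w^{3}(2-3w)\big]
\]
and the bound $1/(\rho C)\le\Delta'/[2\lambda\zeta_{0}(1-w)]$, which follows from Eq.~(\ref{Delta}).

In the last term, $J'=(4w-3)w'$ and $0<-w'=C\Delta/\zeta_{0}\le\Delta/\zeta_{0}$. Integration by parts, with $\Delta(0)=0$ and $w(L)=0$, gives
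\[
\int_{0}^{L}J'^{2}dr\le-\frac{1}{\zeta_{0}}\int_{0}^{L}(4w-3)^{2}w'\Delta\,dr=\frac{1}{\zeta_{0}}\int_{0}^{L}\Big(9w-12w^{2}+\frac{16}{3}w^{3}\Big)\Delta'\,dr .
\]
Altogether, $2\lambda\zeta_{0}D\le\int_{0}^{L}F(w)\Delta'\,dr$, where
\[
F=(1-w)\big[(1-2w)^{2}+\zeta_{0}^{2}w^{3}(2-3w)\big]+3w-4w^{2}+\frac{16}{9}w^{3}.
\]
Since $2-3w\le2(1-w)$, we have, for $0<w\le1$,
\begin{align*}
1-F&=w\Big[2(1-w)^{2}+\frac29w^{2}-\zeta_{0}^{2}w^{2}(1-w)(2-3w)\Big]\\
&\ge w\Big[2(1-w)^{2}(1-\zeta_{0}^{2}w^{2})+\frac29w^{2}\Big]>0 .
\end{align*}
Therefore
\[
D<\frac{\Delta(L)}{2\lambda\zeta_{0}} .
\]

If $Q>0$, Eqs.~(\ref{Q}) and (\ref{CS}) now give $Q<Q$. So $Q=0$, which means that $a$ and $b$ are constants and $Ca+\zeta^{2}b\equiv0$. As $\zeta$ is not constant, $a=b=0$. Then $\dot r=\dot\rho=\dot\sigma=0$, and hence $\partial_{\omega}v_{j}\equiv0$, which is impossible, as in (iii). Thus $dN/d\omega\neq0$ at all $\omega>\omega_{\rm cr}$.

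\textit{Completion of the proof of Theorem 3.} The norm is strictly monotone on the asymmetric branch and stays below $N_{T}$. It tends to $N_{\rm cr}$ as $\omega\downarrow\omega_{\rm cr}$. A GS exists at each $N\in(N_{\rm cr},N_{T})$, and it is asymmetric by Eq.~(\ref{alt}) and Theorem 2. So the norm on this branch increases and fills $(N_{\rm cr},N_{T})$. This proves (b).

The states allowed by Eq.~(\ref{alt}) now take each norm in $(0,N_{T})$ exactly once, up to reflection, and take no other norm. This gives the count in (c).

At $N<N_{T}$, the Gagliardo--Nirenberg inequality bounds the $H^{1}$ norm in terms of $H$ and $N$. Solutions of Eq.~(\ref{GPE}) are therefore global, and minimizing sequences are precompact. By the argument of Cazenave and Lions \cite{CL}, the set of GSs is stable. It consists of one circle, or of two disjoint circles, generated by the phase rotation. Hence each GS is stable by itself.

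\section{Conclusion}

Two results have been obtained for the box split by a delta-functional barrier of arbitrary strength. First, for every self-focusing power, the nodeless states undergo exactly one bifurcation as the chemical potential varies, and their number and indices are known on both sides of it. In the cubic case, the two limit estimates (\ref{old}) for the critical norm are replaced by the exact formulas (\ref{root}) and (\ref{exact}).

Second, the GS of the quintic model has been determined at every norm. It changes continuously from the symmetric state to an asymmetric one at $N_{\rm cr}(\varepsilon)$, and stays stable and unique, up to the phase and reflection, until the collapse threshold is reached. This statement cannot extend to $q>4$, where the energy at fixed norm is unbounded from below.

One question is not settled here. For $q<4$, including the cubic case, Theorem 2 shows that the GS loses its symmetry exactly once, but it has not been proved that the norm increases along the asymmetric branch. That would give $N_{c}=N_{\rm cr}$, as the numerical results of Refs.~\cite{Shamriz,Ragan} indicate for $q=2$. The argument used above relies on the linear forces in Eq.~(\ref{Kepler}), which are specific to $q=4$.

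\end{document}
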